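\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Counting Neumann domains of planar Dirichlet eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
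The separatrices of the gradient flow of the $k$-th Dirichlet eigenfunction $u_k$ cut a planar domain into Neumann domains. Anoop, Bobkov \& Ghosh \cite{ABG} asked whether their number $\mu(u_k)$ obeys an analogue of Pleijel's theorem, namely $\mu(u_k)\le(4/\pi+o(1))k$, in every sufficiently regular domain. We prove two results of opposite character. First, there is a smooth strictly convex domain, as close to a disk as one wishes, in which $\mu(u_k)$ grows faster than every power of $k$ along a subsequence. Second, a Pleijel theorem with a universal constant does hold for typical domains: almost every domain of Gevrey class $G^s$, $1<s<6/5$, satisfies $\mu(u_k)\le(2+o(1))k$. Both statements also hold for the number of critical points of $u_k$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Om$ be a bounded planar domain with $C^\infty$ boundary, possibly with holes. We study the problem
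\begin{equation}\label{eq:D}
-\Delta u=\lambda u\quad\text{in }\Om,\qquad u=0\quad\text{on }\pa\Om,
\end{equation}
with eigenvalues $\lambda_1<\lambda_2\le\dots$ and real orthonormal eigenfunctions $u_k$. By Courant's theorem, $u_k$ has at most $k$ nodal domains. \textsc{Pleijel} \cite{Ple} showed that the upper limit $\mathfrak P(\Om)$ of the nodal count divided by $k$ is bounded by a universal constant smaller than one.

\textsc{Zelditch} \cite{Zel} and \textsc{McDonald \& Fulling} \cite{MF} proposed to cut $\Om$ along the gradient flow lines issuing from the saddle points of $u_k$. The pieces are called \textit{Neumann domains}, and we write $\mu(u_k)$ for their number. \textsc{Band \& Fajman} \cite{BF} developed the theory for Morse eigenfunctions and asked for a bound of Courant type; see also the survey \cite{ABBE}. \textsc{Anoop, Bobkov \& Ghosh} \cite{ABG} extended the theory to arbitrary analytic eigenfunctions and introduced the constant
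\[
\mathfrak N(\Om)=\limsup_{k\to\infty}\frac{\mu(u_k)}{k}.
\]
They found it to be $4/\pi$ for rectangles with irrational squared side ratio and $0.9226\ldots$ for a disk. In \cite[Section~7]{ABG} they asked whether
\begin{equation}\label{eq:question}
\mathfrak N(\Om)=2\,\mathfrak P(\Om)\le 4/\pi
\end{equation}
for all reasonably regular domains, or whether $\mathfrak N(\Om)>2\,\mathfrak P(\Om)$ can occur.

Counting Neumann domains is essentially the same as counting critical points, a problem which goes back to \textsc{Yau}. On closed surfaces, lower bounds are the subject of \textsc{Jakobson \& Nadirashvili} \cite{JN} and \textsc{Gu \& Yau} \cite{GY}. Upper bounds fail for general smooth metrics: \textsc{Buhovsky, Logunov \& Sodin} \cite{BLS} found a torus on which eigenfunctions have infinitely many isolated critical points. These points are produced by oscillations of the metric in the place where they appear, a mechanism which is unavailable for \eqref{eq:D}. Bounds of order $k$ are known for coarse counts, which discard small oscillations \cite{PS,BPP}. In the plane, \textsc{Kislitsyn} \cite{Kis} showed that $\mu(u_1)$ is unbounded when the domain is allowed to vary. This says nothing about $\mathfrak N(\Om)$. For a \emph{fixed} smooth planar domain which is not explicitly solvable, we know of no published upper bound on $\mu(u_k)$ as $k\to\infty$, and of no example of superlinear growth.

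The present work provides both. Precise statements are given in Theorems~\ref{thm:many} and~\ref{thm:typical}.
\begin{enumerate}
\item \underline{\textit{No polynomial bound}}:
There are smooth strictly convex domains, arbitrarily $C^\infty$-close to a disk, in which $\mu(u_k)$ exceeds every power of $k$ along a subsequence. Thus $\mathfrak N(\Om)=\infty$, and \eqref{eq:question} is false. The critical points are created on a wave crest lying a quarter of a wavelength away from the boundary. We shape this crest by evanescent waves, and then take a nodal line as the new boundary.

\item \underline{\textit{A Pleijel theorem for almost every domain}}:
After a random perturbation of any domain of a suitable Gevrey class, almost surely $\mathfrak N(\Om)\le 2$. The bound concerns the whole sequence of eigenfunctions, and the constant depends neither on the geometry nor on the topology of $\Om$. We show that all critical points are non-degenerate with a margin $e^{-o(\sqrt\lambda)}$. They therefore survive a local approximation of $u_k$ by trigonometric polynomials with frequencies in a disk of radius close to $\sqrt\lambda$, and the constant $2$ comes from the Bernstein--Kushnirenko theorem.
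\end{enumerate}

This pair of results is modelled on the theory of periodic points, where superexponential growth was obtained by \textsc{Kaloshin} \cite{Kal} and almost sure bounds by \textsc{Kaloshin \& Hunt} \cite{KH}; see \cite{CG} for closed geodesics. From there we borrow two ideas: splitting one very degenerate point into many, and measuring perturbations on a Hilbert cube. Defining a domain by the zero set of a solution with several maxima is a known device, see \cite{GG}. Our non-degeneracy estimate is a quantitative form of the transversality method of \textsc{Uhlenbeck} \cite{Uhl} (see also \cite{Hen,PZ}) in the spirit of \textsc{Yomdin} \cite{Yom}. Counting through polynomial approximation is also the basis of \cite{BPP}, and level spacing under random perturbations is studied by other means in \cite{DE}.

Section~\ref{sec:properties} collects deterministic facts about eigenfunctions. The main results are stated in Section~\ref{sec:main}, and Theorem~\ref{thm:many} is proved in Section~\ref{sec:many}. Section~\ref{sec:typical} describes typical domains, and Section~\ref{sec:count} completes the proof of Theorem~\ref{thm:typical}. Section~\ref{sec:remarks} lists what remains open.

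\section{Properties of eigenfunctions and their Neumann domains}\label{sec:properties}

We write $\ka=\sqrt\lambda$ and $H=\Delta+\ka^2$. The outward unit normal is $\nu$, and $\mathcal D$ is the space of smooth functions on $\overline\Om$ which vanish on $\pa\Om$. A \textit{Dirichlet solution} in an open set $B$ is a smooth function $w$ on $\overline\Om\cap B$, possibly complex-valued, with $Hw=0$ and $w=0$ on $\pa\Om\cap B$. The letters $C,c$ denote positive constants which may change from line to line.

\subsection{Neumann domains and critical points}
Let $\mathcal C(u)$ be the set of critical points of an eigenfunction $u$ in $\overline\Om$. We call $u$ a \textit{Morse} function if all of them are non-degenerate. Only such eigenfunctions will be counted, and for them the definitions of \cite{BF} and \cite{ABG} give the same count. A \textit{separatrix} is a flow line of $\nabla u$ which has a saddle at one end. The Neumann line set $\mathcal N(u)$ is the union of $\mathcal C(u)$ and the closures of the separatrices. The Neumann domains are the components of $\Om\setminus\mathcal N(u)$.

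A critical point on $\pa\Om$ is a zero of $\pa_\nu u$. The Hessian there is off-diagonal in the tangent--normal frame, so the point is non-degenerate exactly when the zero is simple. It is then a saddle, and one nodal line enters $\Om$ from it.

\begin{lemma}\label{lem:topology}
Let $\pa\Om$ have $n$ components and let $u$ be a Morse eigenfunction. Then:
\begin{enumerate}[\rm(i)]
\item $\mu(u)$ is at least the number of local maxima of $u$;
\item $\mu(u)\le\#\mathcal C(u)+2n-2$, and $u$ has at most $(\#\mathcal C(u)+1)/2$ local extrema.
\end{enumerate}
\end{lemma}
\begin{proof}
A flow line outside $\mathcal N(u)$ either ascends to a local maximum or leaves $\Om$ transversally. Each outcome is stable under small changes of the initial point, so it is the same throughout a Neumann domain. This gives (i).

Let $E$, $S$, $S'$ be the numbers of extrema, interior saddles and boundary saddles, and let $Z=\{z\in\overline\Om:u(z)=0\}$. Maxima are positive and minima are negative, so every flow line outside $\mathcal N(u)$ meets $Z$. Hence $\mu(u)$ is at most the number of components of $Z\setminus\mathcal N(u)$.

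A saddle on $Z$ produces four ends of arcs of $Z\setminus\mathcal N(u)$, or three if it lies on $\pa\Om$, and its separatrices do not meet $Z$ again. For any other saddle, at most two separatrices meet $Z$, each once, and this produces at most four ends. So there are at most $2S+\frac32S'$ arcs. A closed curve in $Z\setminus\mathcal N(u)$ must be a component of $\pa\Om$. Otherwise the flow would contract it to an extremum in both time directions, whereas in one direction its images keep surrounding the curve. Thus $\mu(u)\le2S+\frac32S'+n$.

The Poincar\'e--Hopf theorem for the odd extension of $u$ to the double of $\Om$ gives $2(E-S)-S'=2(2-n)$. Both claims in (ii) follow.
\end{proof}

\subsection{Deformations of the domain}\label{sec:deform}
We recall the Hadamard formulas, see \cite{Hen}. Deform $\Om$ by $\mathrm{id}+\tau X$, where $X$ is a smooth vector field, and pull functions back to $\Om$. For a real normalized $\phi\in\mathcal D$ with Rayleigh quotient $\lambda(\phi)$, the derivative of this quotient at $\tau=0$ is
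\begin{equation}\label{eq:Q}
Q_X(\phi)=-\int_{\pa\Om}(\pa_\nu\phi)^2\,X\cdot\nu+2\int_\Om(\Delta\phi+\lambda(\phi)\phi)\,X\cdot\nabla\phi,
\end{equation}
and $|Q_X(\phi)|\le C\lambda(\phi)\|X\|_{C^1}$.

Let $\lambda$ be a simple eigenvalue, at distance at least $\gamma\in(0,1]$ from the rest of the spectrum. The derivative $\dot u[X]\in\mathcal D$ of its normalized eigenfunction $u$ satisfies
\begin{equation}\label{eq:udot}
H\dot u[X]=H(X\cdot\nabla u)-Q_X(u)\,u,\qquad
\|\dot u[X]\|_{C^2}\le C\ka^C\gamma^{-1}\|X\|_{C^4}.
\end{equation}

Let $\Lambda$ be a linear functional on $\mathcal D$ such that
\begin{equation}\label{eq:Lambda}
\Lambda u=0,\qquad|\Lambda\phi|\le M\|\phi\|_{C^2(K)}
\end{equation}
for a compact set $K\subset\overline\Om$. Its \textit{dual solution} is the functional $w$ on $C^\infty(\overline\Om)$ determined by
\[
\langle w,H\phi\rangle=\Lambda\phi\quad(\phi\in\mathcal D),\qquad\langle w,u\rangle=0 .
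\]
If $h$ is supported at distance at least $\delta\in(0,1]$ from $K$, then local elliptic estimates near $K$ give $|\langle w,h\rangle|\le CM\gamma^{-1}(\ka/\delta)^C\|h\|_{L^2}$. So outside the $\delta$-neighborhood of $K$ the functional $w$ is a function with
\begin{equation}\label{eq:wbound}
\|w\|_{L^2}\le CM\gamma^{-1}(\ka/\delta)^C .
\end{equation}
By elliptic regularity it is a Dirichlet solution outside $K$. From \eqref{eq:udot} and Green's formula we get
\begin{equation}\label{eq:Had}
\Lambda\dot u[X]=-\int_{\pa\Om}\pa_\nu u\,\pa_\nu w\;X\cdot\nu
\qquad\text{if $X$ vanishes near $K$.}
\end{equation}

\subsection{High-frequency solutions in Gevrey domains}\label{sec:gevrey}
This subsection is needed only for Theorem~\ref{thm:typical}. A function is of class $G^s$ if its derivatives of order $j$ are bounded by $C^{j+1}j!^s$. Let $s>1$ and let $\pa\Om$ be of class $G^s$. Fix finitely many $G^s$ charts on $(-2,2)^2$ whose restrictions to $(-1,1)^2$ cover $\overline\Om$. Each chart is either interior or represents $\Om$ as $\{x_2>0\}$. Derivatives of high order are always taken in these charts. Put
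\[
L=\ka^{1/s},\qquad \ell=L/\ka=L^{1-s}.
\]

\begin{definition}
Let $\ka\to\infty$ along a sequence, on which points and functions are allowed to depend. A quantity is \textit{moderate} if it is $O(e^{CL})$ for some $C$, and \textit{negligible} if it is $O(e^{-CL})$ for every $C$. It is \textit{substantial} if its modulus is eventually at least $e^{-CL}$ for some $C$. For functions these words refer to the supremum norm. A function is \textit{tame} if its derivatives of order $j$ are bounded by $e^{CL}C^jj!^s$ for all $j\ge0$.
\end{definition}

A quantity is substantial exactly when it is negligible along no subsequence. If one of these properties holds for every choice of auxiliary points, then it holds uniformly in those points. Tameness is preserved by products and by composition with fixed $G^s$ maps.

Let $F$ be tame, $A\ge1$, and let $p$ be the Taylor polynomial of $F$ at $z$ of degree $\lceil AL\rceil+1$. Since $\ell L^{s-1}=1$, the $C^2$ norm of $p$ on $B_\ell(z)$ is moderate, and Taylor's formula gives
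\begin{equation}\label{eq:Taylor}
\|F-p\|_{C^2(B_{\theta\ell}(z))}\le(C_A\theta)^{AL},\qquad0<\theta\le1,
\end{equation}
with $C_A$ independent of $\theta$. Here and below, balls are intersected with the set where the function is defined.

\begin{lemma}\label{lem:tame}
Let $c>0$, $z\in\overline\Om$, and let $w$ be a Dirichlet solution in $B_{c\ell}(z)$. Then
\begin{equation}\label{eq:deriv}
|\pa^\alpha w(z)|\le C^{j+1}(\ka+j^s)^{j+1}\|w\|_{L^2(B_{c\ell}(z))},\qquad j=|\alpha|.
\end{equation}
In particular, a Dirichlet solution with moderate $L^2$ norm in a set is tame at distance $c\ell$ from the complement of that set.
\end{lemma}
\begin{proof}
In a chart, solve the equation for $\pa_2^2w$. Put $M=\lceil L\rceil+j+2$, $N=AM^s\ge\ka$ and $\tilde w(\zeta)=w(z+\zeta/N)$, where $A$ is a large constant. Since $\ell N\ge AM$, the function $\tilde w$ is defined in $B_{M+3}$, intersected with a half-plane if necessary. For $i\le M$, the $i$-th derivatives of the coefficients of its equation are at most
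\[
C^{i+1}i!^sN^{-i}\le C2^{-i}\,i!\,M^{-i}.
\]
Also $\binom qi\le M^i/i!$ for $q\le M$. So when the equation is differentiated $q\le M$ times, the moduli of the resulting coefficients have a bounded sum.

Let $e_q=\max_{i\le q}\|\pa_1^i\tilde w\|_{H^2(B_{M+2-q})}$. The $H^2$ estimate for the Dirichlet problem, between balls whose radii differ by one, gives $e_0\le C\|\tilde w\|_{L^2}$ and $e_q\le Ce_{q-1}$. Next, consider a derivative of order at most $q$ which contains $\pa_2$ at least twice. The differentiated equation expresses it through derivatives of order at most $q$ containing $\pa_2$ fewer times. Hence all derivatives of order $q\le M$ are bounded in $L^2(B_1)$ by $C^{q+1}\|\tilde w\|_{L^2}$. The Sobolev inequality with $q=j+2$ gives \eqref{eq:deriv}. The last claim follows from $\ka+j^s\le(L+j)^s$ and $(L+j)^j\le j!\,e^{L+j}$.
\end{proof}

\begin{lemma}\label{lem:UC}
Let $z\in\overline\Om$ and let $w$ be a moderate Dirichlet solution in $B_{4c\ell}(z)$ which is substantial on $B_{c\ell}(z)$. Then:
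\begin{enumerate}[\rm(i)]
\item $w$ is substantial on $B_{c'\ell}(z)$ for every $c'>0$;
\item if $z\in\pa\Om$ and $w'$ satisfies the same assumptions, then $\pa_\nu w\,\pa_\nu w'$ is substantial on $\pa\Om\cap B_{c\ell}(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $w$ oddly to the double of $\Om$, whose metric is Lipschitz in boundary normal coordinates. Then $W=we^{\ka\tau}$ is harmonic on the product with a line, and $e^{\pm\ka\tau}$ is moderate for $|\tau|\le4c\ell$. Let $m(r)$ be the supremum of $|W|$ on the ball of radius $r$ centered at $(z,0)$.

We use two standard estimates. The doubling inequality \cite{GL} states that
\[
m(2r)/m(r)\le C\bigl(m(3r_0)/m(r_0)\bigr)^C,\qquad r\le r_0.
\]
Stability in the Cauchy problem \cite{ARRV} states that, for $z\in\pa\Om$ and a fixed $\vartheta\in(0,1)$,
\[
m(r/4)\le C\bigl(r\sup|\pa_\nu W|\bigr)^{\vartheta}m(r)^{1-\vartheta},
\]
the supremum being taken over the part of $\pa\Om\times\R$ in the ball of radius $r$. The first estimate with $r_0=1.1c\ell$ gives $m(2r)\le e^{CL}m(r)$, which proves (i). Combined with the second, it gives a constant $C_0$ such that
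\[
\sup_{\Gamma_\theta}|\pa_\nu w|\ge\theta^{C_0L},\qquad\Gamma_\theta=\pa\Om\cap B_{\theta\ell}(z),
\]
for all small $\theta>0$. The same holds for $w'$.

Both normal derivatives are tame near $z$. Let $p,p'$ be their Taylor polynomials in the boundary coordinate, with $A=2C_0+1$ in \eqref{eq:Taylor}. Polynomials of degree $D$ on an interval satisfy $\|pp'\|_\infty\ge C^{-D}\|p\|_\infty\|p'\|_\infty$, by the Remez inequality. Hence, for small $\theta$,
\[
\sup_{\Gamma_\theta}|\pa_\nu w\,\pa_\nu w'|\ge C^{-L}\theta^{2C_0L}-C^L\theta^{(2C_0+1)L}
\]
with $C$ independent of $\theta$. A small fixed $\theta$ gives (ii).
\end{proof}

Let $x\in\overline\Om$ lie at a small distance $d$ from $\pa\Om$, and let $y$ be the nearest boundary point. For $v\in\R^2$ put $|v|_x=d|v_1|+|v_2|$, where $v_1,v_2$ are the tangential and normal components of $v$ at $y$. Then $|\pa_v\phi(x)|\le C|v|_x\|\phi\|_{C^2([x,y])}$ for $\phi\in\mathcal D$.

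\begin{lemma}\label{lem:local}
There is $r_0>0$ with the following property. If $\ka$ is large, $d\le\ell$ and $v\in\R^2$, then some Dirichlet solution $\phi$ in $B_{r_0}(y)$ satisfies $\|\phi\|_{C^1}\le C\ka$ and $|\pa_v\phi(x)|\ge c|v|_x$.
\end{lemma}
\begin{proof}
Take Cartesian coordinates with $y=0$ and $x=(0,d)$. Let $\omega=(\sin\theta,-\cos\theta)$ with $\theta\in[\pi/6,\pi/3]$. Geometric optics for a transversal reflection gives, in a fixed neighborhood of $y$, a function
\[
\phi_0=e^{i\ka\omega\cdot z}-a(z,\ka)e^{i\ka S(z)}
\]
such that $H\phi_0$ is smaller than a prescribed power of $\ka^{-1}$ in $C^2$. Here $S=\omega\cdot z$ and $a=1$ on $\pa\Om$, $\nabla S(0)=(\sin\theta,\cos\theta)$, and $a$ has bounded derivatives. Put $\psi=\ka(S(x)-\omega\cdot x)/2=\ka d(\cos\theta+O(d))$. Differentiation gives
\[
\frac{|\pa_v\phi_0(x)|}{2\ka}
=|iv_1\sin\theta\sin\psi+v_2\cos\theta\cos\psi|+O\bigl(d|v_1|+(d+\ka^{-1})|v_2|\bigr).
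\]
As $\theta$ varies, $\psi$ covers $[0.6\ka d,0.8\ka d]$. So we can arrange $|\cos\psi|\ge c$ and $|\sin\psi|\ge c\min(1,\ka d)$. Then $|\pa_v\phi_0(x)|\ge c\ka|v|_x$.

It remains to correct $\phi_0$. Let $X=z-\nu(y)$, and take $r_0$ so small that $X\cdot\nu<0$ on $\pa\Om\cap B_{2r_0}$. For real $f\in\mathcal D$ supported in $B_{2r_0}$, Rellich's identity reads
\[
\int_\Om Hf\,(2X\cdot\nabla f+2f)=-2\int_\Om|\nabla f|^2+\int_{\pa\Om}(\pa_\nu f)^2X\cdot\nu .
\]
Hence $\|f\|_{L^2}\le C\|Hf\|_{L^2}$ uniformly in $\ka$. By duality and elliptic regularity, the equation $H\phi_1=H\phi_0$ has a solution in $\Om\cap B_{2r_0}$ which vanishes on $\pa\Om$ and satisfies $\|\phi_1\|_{C^2(B_{r_0})}\le\ka^C\|H\phi_0\|_{C^2}\le1$. We take $\phi=\phi_0-\phi_1$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Two families of domains}

\begin{definition}
For a positive $\rho\in C^\infty(\R/2\pi\Z)$, let $\Om(\rho)=\{r<\rho(\theta)\}$ in polar coordinates. Let $\mathcal X$ be the set of those $\rho$ for which $\rho(0)=\rho(\pi)$ and all derivatives of positive order vanish at $0$ and $\pi$.
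\end{definition}

The set $\mathcal X$ is open in a closed subspace of $C^\infty$, so it is a Baire space.

\begin{definition}\label{def:random}
Let $s>1$ and $\sigma>0$. Let $\Om_0$ be any domain with $G^s$ boundary, scaled so that $\overline{\Om_0}\subset(-\pi,\pi)^2$. Let $E_1,E_2,\dots$ be the Fourier basis of periodic vector fields, formed by the fields $\cos(m\cdot z)e_i$ and $\sin(m\cdot z)e_i$ and ordered by the length of their frequencies $m_j\in\Z^2$. Put
\[
a_j=\eps_0e^{-\sigma|m_j|^{1/s}},\qquad
\Psi_t=\mathrm{id}+\sum_jt_ja_jE_j,\qquad\Om_t=\Psi_t(\Om_0),
\]
where $\eps_0>0$ is so small that $\sum_ja_j|m_j|\le1/4$. The parameters $t_j$ are independent and uniformly distributed in $[-1,1]$.
\end{definition}

For $|t_j|\le2$ the map $\Psi_t$ is a $G^s$ diffeomorphism, so $\Om_t$ has $G^s$ boundary.

\subsection{Neumann domain count}

\begin{theorem}\label{thm:many}
There is a dense $G_\delta$ subset of $\mathcal X$ whose elements $\rho$ have the following property. For every $A>0$ there are infinitely many $k$ such that $\lambda_k(\Om(\rho))$ is simple and $u_k$ is a Morse function with at least $k^A$ local maxima. Consequently,
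\[
\limsup_{k\to\infty}\frac{\log\mu(u_k)}{\log k}=\infty,\qquad\mathfrak N(\Om(\rho))=\infty .
\]
\end{theorem}

\begin{theorem}\label{thm:typical}
Let $1<s<6/5$. For almost every $t$, the following assertions hold in $\Om=\Om_t$:
\begin{enumerate}[\rm(i)]
\item For all large $k$, the eigenvalue $\lambda_k$ is simple and $u_k$ is a Morse function with $O(\sqrt k)$ critical points on $\pa\Om$.
\item For every compact set $K\subset\overline\Om$,
\[
\limsup_{k\to\infty}\frac{\#(\mathcal C(u_k)\cap K)}{k}\le\frac{2|K|}{|\Om|}.
\]
\item $\mathfrak N(\Om)\le2$, and $u_k$ has at most $(1+o(1))k$ local extrema.
\end{enumerate}
\end{theorem}

\begin{remark}
We comment on the scope of these statements.
\begin{enumerate}[\rm(i)]
\item Since $1\in\mathcal X$, Theorem~\ref{thm:many} gives domains of positive curvature arbitrarily $C^\infty$-close to the disk. It also gives domains $C^1$-close to any smooth convex domain: put the origin at the midpoint of a longest chord.
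\item In Theorem~\ref{thm:typical} the domain $\Om_0$ is arbitrary within its class. This is the analogue for domains of prevalence in the sense of \cite{HSY}. In particular, domains with $\mathfrak N(\Om)\le2$ are $C^\infty$-dense among all smooth domains.
\item Every nodal domain contains a local extremum. Thus Theorem~\ref{thm:typical}~(iii) says that, asymptotically and almost surely, Courant's bound remains true when all local extrema are counted.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm:many}}\label{sec:many}

\subsection{One eigenfunction with many maxima}

\begin{proposition}\label{prop:step}
Let $0<\theta_0<\pi/2$ and $I=\{\theta:\dist(\theta,\pi\Z)<\theta_0\}$. Let $\rho>0$ be smooth with $\rho=1$ on $I$, and let $m,A\in\mathbb N$. For every large zero $\ka$ of the Bessel function $J_0$ there is a smooth function $\tilde\rho$ such that:
\begin{enumerate}[\rm(i)]
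\item $\tilde\rho-\rho$ is constant outside $I$ and tends to zero in $C^m$ as $\ka\to\infty$;
\item $\Om(\tilde\rho)$ has an eigenfunction with eigenvalue $\ka^2$ and with at least $\ka^A$ non-degenerate local maxima.
\end{enumerate}
\end{proposition}

\begin{proof}
We use a large integer $p$, chosen in terms of $m$ and $A$. \emph{Exponents denoted by $C$ in this proof do not depend on $p$.} Implied multiplicative constants, and the threshold for $\ka$, may depend on $p$.

Let $\ka r_1$ be the last zero of $J_0'$ before $\ka$, so that $\ka(1-r_1)\to\pi/2$. Put
\[
\phi_0=\frac{J_0(\ka r)}{J_0(\ka r_1)},\qquad x=\ka\theta,\qquad y=\ka\log\frac r{r_1}.
\]
Then $\phi_0=1-r_1^2y^2/2+O(y^3)$ has a crest along $y=0$, and the unit circle is $y=\pi/2+o(1)$.

\smallskip
\textit{Step 1: a wave with a flat crest.}
We use a mode of bouncing ball type. Fix a smooth, even, $\pi$-periodic function $b$ with $b=0$ on $[0,\theta_0/4]$, $b'>0$ on $(\theta_0/4,\pi/2)$ and $b(\theta_0/2)=1$. For $\tau\in[0,1]$ put
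\[
a=e^{-(p\log\ka+\tau)b},\qquad
\phi=\frac1{2\pi J_0(\ka r_1)}\int_0^{2\pi}a(\omega)\cos\bigl(\ka r\cos(\omega-\theta)\bigr)\,d\omega .
\]
Then $H\phi=0$ in $\R^2$. Let $r$ range over a compact subset of $(0,\infty)$. By non-stationary phase,
\begin{equation}\label{eq:flat}
\phi-\phi_0=O(\ka^{-\infty})\qquad\text{for }|\theta|\le\theta_0/8 .
\end{equation}
By stationary phase \cite[Section~7.7]{Hor}, for all $\theta$ we have
\begin{equation}\label{eq:sp}
\phi=c_\ka r^{-1/2}a(\theta)\re\Bigl[e^{i(\ka r-\pi/4)}\Bigl(1-\frac i{2\ka r}\Bigl(\frac{a''}a+\frac14\Bigr)+O(\ka^{-3/2})\Bigr)\Bigr],
\end{equation}
where $|c_\ka|\to1$ and the error bound persists under differentiation in $r,\theta,\tau$. Indeed, the $j$-th term of the expansion is $(\ka r)^{-j}$ times a differential operator applied to $a$, and $a^{(i)}/a=O(\log^i\ka)$. Since $a$ is bounded below by a power of $\ka$, the remainder after enough terms is small even relative to $a$.

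Compare \eqref{eq:sp} with the same formula for $a\equiv1$, and recall that $J_0(\ka)=0$. We find that $\phi$ has a nodal line
\begin{equation}\label{eq:nodal}
r=\varrho(\theta,\tau)=1+\frac{a''}{2\ka^2a}+O(\ka^{-5/2}),
\end{equation}
where the error bound again persists under differentiation. Moreover,
\begin{equation}\label{eq:slope}
|\pa_r\phi|\ge c\ka a\qquad\text{for }|r-\varrho|\le1/\ka .
\end{equation}

\smallskip
\textit{Step 2: a larger, non-resonant domain.}
Take smooth functions $\psi(\theta)$ and $\beta(\theta)$ with values in $[0,1]$. The function $\psi$ is supported in $I$ and equals $1$ on $\{b\le1\}$. The function $\beta$ is supported in $\{b<1/p\}$ and equals $1$ on $\{b\le1/(2p)\}$. Put
\[
\rho_\tau=\rho+\psi(\varrho-1)+(1-\psi)\tau\ka^{-2}+(20+\tau)\beta\ka^{-1}.
\]
We have $\pa_\tau(a''/a)=2(p\log\ka+\tau)b'^2-b''$. This is bounded below, and it tends to $+\infty$ uniformly on $\supp\psi\cap\{b\ge1/(2p)\}$. Therefore $\pa_\tau\rho_\tau\ge\ka^{-2}$ everywhere.

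By domain monotonicity and scaling, each eigenvalue of $\Om(\rho_\tau)$ stays within $\ka^{-3}$ of $\ka^2$ only for $\tau$ in an interval of length $O(\ka^{-3})$. Only $O(\ka^2)$ eigenvalues are involved. So we can fix $\tau$ such that $\ka^2$ is at distance at least $\ka^{-3}$ from the spectrum of $\Om^+=\Om(\rho_\tau)$. The functions $\rho_\tau$ are bounded in $C^\infty$, whence
\begin{equation}\label{eq:res}
\|w\|_{C^{m+1}(\Om^+)}\le\ka^C\bigl(\|Hw\|_{C^{m+3}(\Om^+)}+\|w\|_{C^{m+3}(\pa\Om^+)}\bigr).
\end{equation}

On $\pa\Om^+$, the function $\phi$ vanishes where $1/p\le b\le1$, and it is $O(\ka^{C-p})$ in $C^{m+3}$ where $b\ge1$. Let $w_0$ solve $Hw_0=0$ in $\Om^+$, with boundary values $\phi$ where $b\ge1/p$ and zero elsewhere. By \eqref{eq:res}, $\|w_0\|_{C^{m+1}}\le\ka^{C-p}$.

\smallskip
\textit{Step 3: evanescent waves with a prescribed jet.}
Put $N=2\lceil\ka^A\rceil+2$. The function $q(x)=\tanh(\pi x/16)$ maps the strip $\Sigma=\{|\im x|<4\}$ conformally onto the unit disk. Let $P$ be a real polynomial of degree less than $N$, and let $\|P\|$ be the largest modulus of its coefficients. We first construct a function which agrees with $P(q)$ to order $N$ at the origin and has no low frequencies.

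Let $\chi=1-q^N$. Then $0\le\chi\le1$ on $\R$ and $|\chi|\le CNe^{-c|x|}$ in $\Sigma$. Let $\Pi$ be a Fourier multiplier whose symbol is smooth, even, $[0,1]$-valued, supported in $[-4,4]$ and equal to $1$ on $[-3,3]$. A function $f$ with spectrum in $[-4,4]$ satisfies
\[
\|f\|^2_{L^2(\R)}\le e^{CR}\int_{|x|>R}|f|^2,\qquad R\ge1,
\]
see \cite{Naz}. Since $\chi\le1/2$ for $|x|>C\log N$, it follows that $\|\chi\Pi\|_{L^2\to L^2}\le1-\ka^{-C}$. Hence the equation
\[
h=\chi\,(P(q)+\Pi h)
\]
has a real solution with $\|h\|_{L^2}\le\ka^C\|P\|$. The equation itself shows that $h$ is holomorphic and exponentially decreasing in $\Sigma$. Put
\begin{equation}\label{eq:g}
g=h-\Pi h=P(q)-q^N(P(q)+\Pi h).
\end{equation}
Then $\hat g=0$ on $[-3,3]$. For all $j$, with an exponent $C$ independent of $j$,
\begin{equation}\label{eq:gbound}
|g(x)|\le C_j\ka^C\|P\|(1+|x|)^{-j}\ \text{ in }\Sigma,\qquad
|\hat g^{(j)}(\xi)|\le C_j\ka^C\|P\|e^{-4|\xi|}.
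\end{equation}

Next we extend $g$ from the crest to a solution. If $\re\alpha\ge|z|>0$, then $J_\alpha(z)\ne0$ and $|J_{\alpha+1}(z)/J_\alpha(z)|\le1$. This is clear for the order $\alpha+n$ with large $n$, and it descends by the recurrence $J_\alpha+J_{\alpha+2}=2(\alpha+1)z^{-1}J_{\alpha+1}$. So the function
\[
G(\xi,y)=J_{\ka\xi}(\ka r)/J_{\ka\xi}(\ka r_1)
\]
is holomorphic for $\re\xi>2$ and $\re y<4$. The identity $zJ_\alpha'=\alpha J_\alpha-zJ_{\alpha+1}$ gives $|\pa_y\log G-\xi|\le2$, and hence
\begin{equation}\label{eq:G}
|G(\xi,y)|\le\exp\bigl(\re(\xi y)+2|y|\bigr).
\end{equation}
Define a real solution of $Hv=0$ in the disk $\{y<4\}$ by
\begin{equation}\label{eq:v}
v=\frac1{2\pi\ka}\sum_{|n|\ge3\ka}\hat g(n/\ka)\,G(|n|/\ka,y)\,e^{in\theta}.
\end{equation}
By Poisson summation, $v$ is the $2\pi\ka$-periodization in $x$ of
\[
V(x,y)=\frac1{2\pi}\int\hat g(\xi)G(|\xi|,y)e^{i\xi x}\,d\xi .
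\]
Use \eqref{eq:gbound}, \eqref{eq:G}, Cauchy's estimates on circles of radius $1/2$, and integration by parts in $\xi$. For real $x$ and $y\le3$, this bounds each derivative of $V$ by $O(\ka^C\|P\|(1+|x|+|y|)^{-j})$ for every $j$.

We now localize $v$. Let $\zeta=\zeta_1(r)\zeta_2(\theta)$ be smooth, with $\zeta_1=0$ for $r\le1/2$ and $\zeta_1=1$ for $r\ge3/4$. The factor $\zeta_2$ vanishes unless $|\theta|<\theta_0$ and $\beta>1/40$, and it equals $1$ when $|\theta|<\theta_0$ and $\beta\ge1/21$. On $\Om^+\cap\supp\nabla\zeta$ we have $y\le3$ and $|x|+|y|\ge c\ka$. Thus $[\Delta,\zeta]v$, extended by zero, is smooth on $\overline{\Om^+}$ and is $O(\ka^{-\infty})\|P\|$ with all derivatives. Let $w_P$ solve $Hw_P=[\Delta,\zeta]v$ in $\Om^+$ with zero boundary values. Then $\|w_P\|_{C^{m+1}}=O(\ka^{-\infty})\|P\|$. The function
\[
U=\phi-w_0+\zeta v-w_P
\]
satisfies $HU=0$ in $\Om^+\setminus(\supp\zeta\cap\{y\ge3\})$. From now on, $\|P\|\le\ka^{-p/2}$.

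\smallskip
\textit{Step 4: the new boundary.}
Extend $w_0$ and $w_P$ smoothly across $\pa\Om^+$, with the same bounds. On the set where $b\le2/p$ and $|r-\varrho|\le1/\ka$ we have $a\ge c\ka^{-2}$ and $\|U-\phi\|_{C^{m+1}}\le\ka^{C-p/2}$. Let $p$ be large. By \eqref{eq:slope} and the implicit function theorem, the zeros of $U$ in this set form a smooth curve $r=\tilde\rho(\theta)$ with
\[
\|\tilde\rho-\varrho\|_{C^m}\le\ka^{C-p/2}\le\ka^{-2}.
\]

We claim that $\tilde\rho\le\rho_\tau$, with equality where $\beta=0$. Where $\beta\ge1/40$, this follows from $\rho_\tau\ge\varrho+1/(2\ka)$. Where $\beta\le1/40$, we have $0\le\rho_\tau-\varrho<1/\ka$ and $U=\phi$ on $\pa\Om^+$. The claim then follows because $U$ and $\phi$ are strictly monotone in $r$ in the same direction.

So $\tilde\rho$ extends smoothly by $\tilde\rho=\rho_\tau$ for $b\ge2/p$. By \eqref{eq:nodal} it satisfies (i). The function $U$ solves $HU=0$ in $\Om(\tilde\rho)$ and vanishes on the whole boundary. It is therefore an exact eigenfunction for every admissible $P$.

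\smallskip
\textit{Step 5: the choice of $P$.}
If $|q(x)|\le1-1/N$, then $|\re x|\le C\log N$ and $|\im x|\le4-2c_0/N$ for some $c_0>0$. Consider the complex set
\[
\mathcal U=\{(x,y)\in\Sigma\times\mathbb C:\ |q(x)|\le1-1/N,\ |y|\le c_0/N\}.
\]
By \eqref{eq:gbound} and \eqref{eq:G}, the series \eqref{eq:v} is holomorphic on $\mathcal U$ and bounded by $\ka^C\|P\|$. Also $v(x,0)=g(x)+O(\ka^{-\infty})$ there.

A solution of $Hw=0$ in a disk of radius $20/\ka$ extends holomorphically to the concentric complex ball of radius $10/\ka$, with supremum increased by at most a constant factor. This follows from Green's representation formula. Apply it to $\phi-\phi_0$, $w_0$ and $w_P$ in the disks centered at the points $(\re x,0)$; these disks lie in $\Om^+$. Recalling \eqref{eq:flat}, we see that $e=U-\phi_0$ is holomorphic on $\mathcal U$, with
\[
|e|\le\ka^{C-p/2},\qquad e(x,0)=g(x)+O(\ka^{C-p}).
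\]

By Rouch\'e's theorem, the equation $\pa_yU=0$ has exactly one root $y=\eta(x)$ with $|y|<c_0/(2N)$. This root is holomorphic in $x$, real for real $x$, and $O(\ka^{C-p/2})$. Hence the height of the crest satisfies
\[
F:=U(x,\eta(x))-1=g(x)+O(\ka^{C-p}),\qquad|q|\le1-1/N .
\]
Regard $F$ as a function of $q$, and let $T(P)$ be its Taylor polynomial of degree $N-1$. Since $(1-1/N)^{-N}\le4$, Cauchy's estimates and \eqref{eq:g} give
\[
\|T(P)-P\|\le\ka^{C-p}\le\tfrac12\ka^{-p/2}
\]
for large $p$. The map $T$ is continuous. By Brouwer's theorem, its image contains all real polynomials of degree less than $N$ and norm at most $\frac12\ka^{-p/2}$.

Fix $\ka$, and let $P_0$ be the Chebyshev polynomial of degree $N-1$. For a small fixed $\delta>0$ and any $\eps\in(0,1]$, choose $P$ with $T(P)=\delta\eps^{N-1}P_0(q/\eps)$. We have $F-T(P)=O(q^N)$ uniformly in $\eps$. Therefore $\delta^{-1}\eps^{1-N}F(\eps q)\to P_0(q)$ locally uniformly in $\mathbb C$ as $\eps\to0$. So for small $\eps$ the function $F$ has at least $(N-2)/2\ge\ka^A$ non-degenerate real local maxima. Since $\pa_y^2U<0$ on the crest, they give non-degenerate local maxima of $U$.
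\end{proof}

\subsection{Passing to a single domain}

\begin{lemma}\label{lem:simple}
Let $u$ be an eigenfunction in $\Om$ with eigenvalue $\lambda$, and let $\Gamma$ be an open arc of $\pa\Om$. There are arbitrarily $C^\infty$-small deformations of $\Gamma$, fixing the rest of the boundary, after which the domain has a simple eigenvalue arbitrarily close to $\lambda$. Its eigenfunction can be taken to be a Morse function, arbitrarily close to $u$ in $C^2$.
\end{lemma}
\begin{proof}
Let $E$ be the eigenspace, and let $F_y\in E$ represent the functional $e\mapsto\pa_\nu e(y)$. By uniqueness in the Cauchy problem, the vectors $F_y$ span $E$ when $y$ ranges over any arc. Using a short subarc of $\Gamma$, choose among them a basis $F_1,\dots,F_d$ whose Gram matrix $G$ has positive entries.

By \eqref{eq:Q}, the first-order splitting of $\lambda$ is described by the operator $-\int_\Gamma F_y\otimes F_y\,X\cdot\nu$. These operators form a finite-dimensional linear space, which therefore contains each $F_i\otimes F_i$. For $e=\sum\alpha_iF_i$, the operator
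\[
\sum_i\frac{\alpha_i}{(G\alpha)_i}\,F_i\otimes F_i
\]
fixes $e$ whenever it is defined. If all $\alpha_i$ are positive, its eigenvalue $1$ is simple by the Perron--Frobenius theorem. Simplicity amounts to the non-vanishing of a rational function of $\alpha$, so it holds for some $e$ arbitrarily close to $u$. Analytic perturbation theory now gives a branch of simple eigenvalues whose eigenfunctions tend to $e$.

We may thus assume that $\lambda$ is simple, and we follow \cite{Uhl}. Let $x\in\mathcal C(u)$ and $\Lambda\phi=\pa_v\phi(x)$, where $v\neq0$, and $v=\nu$ if $x\in\pa\Om$. Suppose that $\Lambda\dot u[X]=0$ for all admissible $X$. By \eqref{eq:Had}, the dual solution has zero Cauchy data on a subarc of $\Gamma$, so it vanishes outside $x$. Then $\Lambda$ annihilates all Dirichlet solutions near $x$. This is false, as one sees from plane waves if $x\in\Om$, and from Hopf's lemma for a positive local solution if $x\in\pa\Om$.

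By compactness and Sard's theorem, a small deformation from a finite-dimensional family makes all zeros of $\pa_\nu u$ simple. Under further small deformations the interior critical points then stay in a compact subset of $\Om$. A second application of Sard's theorem makes them non-degenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
For $A\in\mathbb N$, let $\mathcal O_A$ be the set of $\rho\in\mathcal X$ such that, for some $k\ge A$, the eigenvalue $\lambda_k$ is simple and $u_k$ is a Morse function with at least $k^A$ local maxima. This set is open.

It is also dense. Any $\rho\in\mathcal X$ is a $C^\infty$-limit of functions in $\mathcal X$ which are constant near $0$ and $\pi$. Take such a function, and a pair of opposite arcs on which it has this constant value and whose closures avoid $0$ and $\pi$. After a rotation and a dilation, apply Proposition~\ref{prop:step} to these arcs, with exponent $2A+1$ and any $m$. Then apply Lemma~\ref{lem:simple} to one of the arcs. Both steps keep us in $\mathcal X$. The index of the resulting eigenvalue is comparable to $\ka^2$, so we arrive in $\mathcal O_A$ when $\ka$ is large.

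By Baire's theorem, $\bigcap_A\mathcal O_A$ is dense. The claim about $\mu(u_k)$ follows from Lemma~\ref{lem:topology}~(i).
\end{proof}

\section{Properties of typical domains}\label{sec:typical}

We now work in the setting of Definition~\ref{def:random} with $1<s<6/5$. Fix charts for $\Om_0$ as in Section~\ref{sec:gevrey} and transport them to $\Om_t$ by $\Psi_t$. Varying $t_j$ deforms $\Om_t$ along the field $X_j=a_jE_j\circ\Psi_t^{-1}$, and
\begin{equation}\label{eq:Xj}
\|X_j\|_{C^4}\le C/j .
\end{equation}
Let $\gamma_k=\min(1,\min_{i\neq k}|\lambda_i-\lambda_k|)$. We write $u=u_k$ and $\dot u_j=\dot u[X_j]$.

In the charts, the critical points of $\phi\in\mathcal D$ are the zeros of finitely many maps
\[
\Phi[\phi]=(\pa_1\phi,\pa_2\phi),\qquad
\Phi[\phi]=(x_2^{-1}\pa_1\phi,\pa_2\phi),\qquad
\Phi[\phi]=\pa_2\phi(\cdot,0).
\]
The first is used on $(-1,1)^2$ in interior charts. The other two are used on $(-1,1)\times(0,1)$ and on $(-1,1)$ in boundary charts. Each map takes a subset of $\R^q$ to $\R^q$, with $q=2$ or $q=1$. The second map is smooth up to the boundary, because
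\begin{equation}\label{eq:divide}
x_2^{-1}\pa_1\phi=\int_0^1\pa_1\pa_2\phi(x_1,\tau x_2)\,d\tau .
\end{equation}

\subsection{The set of good parameters}
Probability enters only through the next statement. Roughly speaking, it says that a quantity which reacts to some parameter is not too small.

\begin{proposition}\label{prop:good}
There is $A>0$ such that, for almost every $t$, the following holds for all large integers $R$, all indices not exceeding $R$, and each map $\Phi$.
\begin{enumerate}[\rm(i)]
\item If $k<k'$ and $Q_{X_j}$ oscillates by at least $1/R$ on the unit sphere of $\mathrm{span}(u_k,\dots,u_{k'})$, then $\lambda_{k'}-\lambda_k>R^{-A}$.
\item If $q=1$, $\gamma_k\ge1/R$ and $|\Phi[\dot u_j](x)|\ge1/R$, then $|\Phi[u](x')|>R^{-A}$ for some $x'$ with $|x'-x|\le1/R$.
\item If $\gamma_k\ge1/R$, $\Phi[u](x)=0$ and $|\det(\Phi[\dot u_{j_1}](x),\dots,\Phi[\dot u_{j_q}](x))|\ge1/R$, then $|\det D_x\Phi[u](x)|>R^{-A}$.
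\end{enumerate}
\end{proposition}
\begin{proof}
By the Borel--Cantelli lemma, it suffices to show that for fixed indices each statement fails with probability $O(R^{C-A})$, where $C$ is independent of $A$. We freeze all parameters except $\tau=t_j$, or $\tau=(t_{j_1},\dots,t_{j_q})$ in (iii), and pull everything back to $\Om_0$.

(i) Let $S(\tau)=\lambda_1+\dots+\lambda_k$. By Ky Fan's principle, $S$ is the minimum, over $k$-dimensional spaces $V$, of the trace of the Dirichlet form on $V$ with respect to the $L^2$ form. Suppose that $V$ lies in the span of the first $k'$ eigenfunctions for some value of the parameter. Then the first two $\tau$-derivatives of this trace are bounded on $[-2,2]$ by $M=CR^2$. Hence $S$ is $M$-Lipschitz, and for $0<h\le1$ the function
\[
D(\tau)=2S(\tau)-S(\tau+h)-S(\tau-h)+Mh^2
\]
is nonnegative on $[-1,1]$. Its integral telescopes and is at most $4Mh^2$.

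Let (i) fail at $\tau$, and let $\phi_+$ and $\phi_-$ maximize and minimize $Q_{X_j}$ on the sphere. Estimate $S(\tau\pm h)$ from above using $V=\mathrm{span}(u_1,\dots,u_{k-1},\phi_\mp)$. At $\tau$, the trace on this space is at most $S(\tau)+R^{-A}$, and its derivative is $\sum_{i<k}Q_{X_j}(u_i)+Q_{X_j}(\phi_\mp)$. This gives $D(\tau)\ge h/R-2R^{-A}$. With $h=3R^{1-A}$, Chebyshev's inequality bounds the measure of such $\tau$ by $CR^{4-A}$.

For (ii) and (iii), note that if $\gamma_k\ge1/R$, then $\gamma_k\ge1/(2R)$ on a ball of radius $R^{-C}$ in $\tau$. Choose the sign of $u$ continuously on this ball. Differentiating the eigenvalue equation and using elliptic estimates, we bound the $C^2$ norm of $\Phi[u]$ in $(x,\tau)$ by $R^C$.

(ii) Replace $x$ by the nearest point $x'$ of a fixed $R^{-C}$-net. Near a bad value of $\tau$, the function $\tau\mapsto\Phi[u](x')$ is monotone with slope at least $1/(4R)$ in modulus, on an interval of radius $R^{-C}$. So each interval of length $R^{-C}$ contains bad values of measure $O(R^{1-A})$. It remains to sum over the intervals and over the net.

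(iii) By the implicit function theorem, the bad pairs $(x,\tau)$ lie on countably many graphs $\tau=\tau(x)$, and $|\det D_x\tau|\le R^{1-A}$ at such pairs. For fixed $x$, the map $\tau\mapsto\Phi[u](x)$ is injective on a ball of radius $R^{-C}$ around each bad value. So there are at most $R^C$ bad values for each $x$. By the area formula, the set of all bad $\tau$ has measure $O(R^{C-A})$.
\end{proof}

From now on we fix such a $t$ and write $\Om=\Om_t$, $\ka=\sqrt{\lambda_k}$. Constants may depend on $t$. We shall mostly apply Proposition~\ref{prop:good} with $R=\lceil e^{CL}\rceil$. The condition $j\le R$ is then harmless: by \eqref{eq:Xj}, a functional of moderate norm can be substantial on $X_j$ only for moderate $j$.

\begin{lemma}\label{lem:Fourier}
Let $\mathcal T$ be a linear functional on vector fields, of moderate norm with respect to $C^4$, such that $\sup_j|\mathcal T(X_j)|$ is negligible. Let $y\in\pa\Om$, and let $F$ be tame on $\pa\Om\cap B_{c\ell}(y)$. Assume that on fields supported in $B_{c\ell}(y)$ the functional $\mathcal T$ differs from $\int_{\pa\Om}F\,X\cdot\nu$ by a functional of negligible norm. Then $F(y)$ is negligible.
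\end{lemma}
\begin{proof}
Fix $A\ge1$ and put $M=\lceil AL\rceil$. Extend $F$ independently of $x_2$ in a boundary chart. For a small $c'>0$, take a cutoff $\chi\ge0$ which equals $1$ on $B_{c'\ell}(\Psi_t^{-1}y)$, is supported in the doubled ball, and satisfies $|\pa^\alpha\chi|\le(CM/\ell)^{|\alpha|}$ for $|\alpha|\le M$; see \cite[Theorem~1.4.2]{Hor}. Let
\[
Y=\chi\cdot(\overline F\circ\Psi_t)\,\nu(y),\qquad X=Y\circ\Psi_t^{-1}.
\]
Since $M/\ell\le M^s$, the Fourier coefficients of $Y$ satisfy $|\hat Y(m)|\le e^{CL}\min\{1,(C_1M^s/|m|)^M\}$, with $C,C_1$ independent of $A$.

The frequencies $|m|>3C_1M^s$ contribute at most $e^{CL-M}$ to $\mathcal T(X)$ for large $k$. For the other frequencies $a_j^{-1}$ is moderate, so their contribution is negligible. Hence $|\mathcal T(X)|\le e^{(C-A)L}$ for large $k$. As $A$ is arbitrary, the integral of $|F|^2$ over a boundary arc of length comparable to $\ell$ around $y$ is negligible. The Lipschitz constant of $F$ is moderate, and the claim follows.
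\end{proof}

\subsection{Spacing of eigenvalues}
Rellich's identity $\int_{\pa\Om}(\pa_\nu u)^2\,z\cdot\nu=2\lambda_k$ shows that for large $k$ there is a point
\begin{equation}\label{eq:ystar}
y_*\in\pa\Om\quad\text{with}\quad|\pa_\nu u(y_*)|\ge1 .
\end{equation}

\begin{lemma}\label{lem:gap}
The following assertions hold:
\begin{enumerate}[\rm(i)]
\item $\gamma_k$ is substantial.
\item For large $k$, at most $D=\lceil\ka^{2/3}\rceil$ eigenvalues lie within $e^{-\ka^{1/3}}$ of $\lambda_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $\lambda_{k+1}-\lambda_k$ is negligible along a subsequence. Take a unit vector $\phi\in\mathrm{span}(u_k,u_{k+1})$ with $\pa_\nu\phi(y_*)=0$, and put $\mathcal T(X)=Q_X(\phi)-Q_X(u)$. By Proposition~\ref{prop:good}~(i), $\sup_j|\mathcal T(X_j)|$ is negligible. By \eqref{eq:Q} and Lemma~\ref{lem:tame}, Lemma~\ref{lem:Fourier} applies with $F=(\pa_\nu u)^2-(\pa_\nu\phi)^2$. This contradicts $F(y_*)\ge1$.

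(ii) Suppose that there are more such eigenvalues. Then the span of their eigenfunctions contains a unit vector $\phi$ such that $\pa_\nu\phi$ vanishes to order $D$ at $y_*$. Since $(D+1)^s\le\ka$, estimate \eqref{eq:deriv} and Taylor's formula give $|\pa_\nu\phi|\le\ka^C2^{-D}$ within distance $c\ka^{-1/3}$ of $y_*$, for small $c$.

Let $X$ be $\nu(y_*)$ times a fixed nonnegative bump, rescaled to this neighborhood. Define $\mathcal T$ as before. Then $\mathcal T(X)\ge\ka^{-C}$ by \eqref{eq:Q} and \eqref{eq:ystar}. Fix $\beta\in(1/3,s/3)$. The frequencies of $X\circ\Psi_t$ above $\ka^\beta$ contribute $O(\ka^{-\infty})$ to $\mathcal T(X)$. Hence $|\mathcal T(X_j)|\ge\exp(-C\ka^{\beta/s})$ for some $j$ with $|m_j|\le\ka^\beta$. Proposition~\ref{prop:good}~(i) gives $2e^{-\ka^{1/3}}\ge\exp(-C\ka^{\beta/s})$, which is false for large $k$.
\end{proof}

\subsection{A lower bound along the whole boundary}
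Call a sequence of points $y\in\pa\Om$ \textit{bright} if $u$ is substantial on $B_\ell(y)$. By Lemma~\ref{lem:UC}~(i), the radius can be replaced by any fixed multiple of $\ell$, and $y$ can be moved by $O(\ell)$. By Lemma~\ref{lem:tame}, $y$ is bright whenever $\pa_\nu u(y)$ is substantial.

\begin{lemma}\label{lem:dual}
Let $\Lambda$ satisfy \eqref{eq:Lambda} with moderate $M$, and let $\sup_j|\Lambda\dot u_j|$ be negligible. If $y$ is bright and $\dist(y,K)\ge5c\ell$, then the dual solution $w$ is negligible on $B_{c\ell}(y)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gap}~(i), \eqref{eq:wbound} and Lemma~\ref{lem:tame}, $w$ is tame on $B_{4c\ell}(y)$. By \eqref{eq:udot} and \eqref{eq:Had}, Lemma~\ref{lem:Fourier} applies to $\mathcal T(X)=\Lambda\dot u[X]$ at every point of $\pa\Om\cap B_{c\ell}(y)$. So $\pa_\nu u\,\pa_\nu w$ is negligible there. By Lemma~\ref{lem:UC}~(ii), $w$ cannot be substantial on $B_{c\ell}(y)$ along any subsequence.
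\end{proof}

The next proposition rules out the exponentially small tails which occur, for instance, in an ellipse. The reason is that a randomly perturbed boundary scatters the wave in all directions.

\begin{proposition}\label{prop:bright}
Every sequence of boundary points is bright.
\end{proposition}
\begin{proof}
By a \textit{chord} we mean a segment whose interior lies in $\Om$ and which meets $\pa\Om$ transversally at both ends.

Any two boundary points are joined by a finite chain of chords. Indeed, by Sard's theorem each boundary point is an end of a chord. Chords persist when their ends move slightly, so the classes of mutually joined points are open and closed in $\pa\Om$. If there were several classes, a shortest path in $\overline\Om$ from one of them to the union of the others would be a segment normal to $\pa\Om$ at both ends. This segment would be a chord, a contradiction.

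The sequence $y_*$ is bright. Passing to subsequences, it therefore suffices to prove the following claim: \emph{if $y$ is bright and $y,y'$ converge to the ends of a chord, then $y'$ is bright.}

\smallskip
\textit{Step 1: a family of narrow beams.}
Take Cartesian coordinates in which $y=0$ and $y'$ lies on the positive $z_2$-axis. Put $P=\ka\ell^2=\ka^{2/s-1}$. Since $s<6/5$, we have $P\ge D$ and $\ka^{1/3}=o(\sqrt P)$. Fix a compactly supported $G^2$ function $\beta$ which equals $1$ on $[-\pi,\pi]$. For a unit vector $(c_0,\dots,c_D)\in\mathbb C^{D+1}$, let
\[
v_0(z)=\int b(\eta)\,e^{i\ka(\ell\eta z_1+\sqrt{1-\ell^2\eta^2}\,z_2)}\,d\eta,\qquad
b(\eta)=\beta(\eta)\sum_{n=0}^Dc_ne^{in\eta}.
\]
Then $Hv_0=0$. For bounded $z_2$, the function $\ka z_2(\sqrt{1-\ell^2\eta^2}-1)$ is $P$ times a real function which is uniformly analytic in $\eta$. Hence for $j\le\sqrt P$ the $j$-th derivative of $b(\eta)e^{i\ka\sqrt{1-\ell^2\eta^2}\,z_2}$ is at most $\ka^C(CP)^j$. Integrating by parts $j=\lfloor\sqrt P\rfloor$ times, we get
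\[
|v_0|+|\nabla v_0|\le\ka^C(C\ell/|z_1|)^j\le\ka^Ce^{-\sqrt P}\qquad\text{for }|z_1|\ge C_0\ell,
\]
where $C_0$ is a large constant.

Let $T$ be the component of $\Om\cap\{|z_1|<3C_0\ell\}$ which contains the segment $(y,y')$. Its closure meets $\pa\Om$ in two arcs $\Gamma\ni y$ and $\Gamma'\ni y'$ of length $O(\ell)$. Multiply $v_0$ by a cutoff in $z_1/\ell$ which equals $1$ for $|z_1|\le C_0\ell$ and vanishes for $|z_1|\ge2C_0\ell$. Extend the product by zero from $T$ to $\Om$, and call it $v$. Then $|Hv|\le\ka^Ce^{-\sqrt P}$. By the divergence theorem, the flux of $v$ through $\Gamma'$ equals, up to $o(1)$, the flux of $v_0$ through a horizontal line. Plancherel's theorem then gives
\begin{equation}\label{eq:flux}
\im\int_{\Gamma'}\overline v\,\pa_\nu v=\frac{2\pi}\ell\int\sqrt{1-\ell^2\eta^2}\,|b|^2\,d\eta+o(1)\ge2 .
\end{equation}

\smallskip
\textit{Step 2: the arc $\Gamma'$ feels perturbations near $\Gamma$.}
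Let $\Lambda\phi=\int_{\Gamma'}\overline v\,\pa_\nu\phi$. By Lemma~\ref{lem:gap}~(ii), we can choose the coefficients $c_n$ so that $\Lambda u_i=0$ whenever $|\lambda_i-\lambda_k|\le e^{-\ka^{1/3}}$. In particular, $\Lambda u=0$.

By Green's formula, the dual solution $w$ is the smooth solution of $Hw=0$, orthogonal to $u$, with boundary values $\overline v$ on $\Gamma'$ and zero elsewhere. Since $(\lambda_k-\lambda_i)\int wu_i=\Lambda u_i$, it is orthogonal to all the above $u_i$. Subtracting a smooth extension of the boundary values and expanding in eigenfunctions, we obtain $\|w\|_{L^2}\le\ka^Ce^{\ka^{1/3}}$. Therefore
\[
o(1)=\int_\Om wHv=\int_{\Gamma'}\overline v\,\pa_\nu v-\int_{\pa\Om}\overline w\,\pa_\nu w-\int_\Gamma v\,\pa_\nu w .
\]
The middle term on the right equals $\int_\Om(|\nabla w|^2-\ka^2|w|^2)$, which is real. So \eqref{eq:flux} gives $|\int_\Gamma v\,\pa_\nu w|\ge1$. Thus $w$ is substantial on $B_{C\ell}(y)$.

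Since $y$ is bright, Lemma~\ref{lem:dual} shows that $\sup_j|\Lambda\dot u_j|$ is substantial. Hence some $\pa_\nu\dot u_j$ is substantial at a point of $\Gamma'$. By Proposition~\ref{prop:good}~(ii), $\pa_\nu u$ is substantial at a point within $O(\ell)$ of $y'$. This proves the claim.
\end{proof}

\subsection{Non-degeneracy of critical points}

\begin{proposition}\label{prop:Morse}
There is $C$ such that $|\det D_x\Phi[u_k]|\ge e^{-CL}$ at every zero of each map $\Phi[u_k]$, for all large $k$.
\end{proposition}
\begin{proof}
Let $\Phi[u](x)=0$, let $\xi\in\R^q$ be a unit vector, and put $\Lambda\phi=\xi\cdot\Phi[\phi](x)$. We claim that $\sup_j|\Lambda\dot u_j|$ is substantial. Suppose that it is negligible along a subsequence. Write $\Lambda\phi=\pa_v\phi(x)$ and $d=\dist(x,\pa\Om)$, and let $w$ be the dual solution. After passing to a further subsequence, we are in one of two cases.

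(1) Let $d\ge\ell/4$. Then $c\le|v|\le C/\ell$, and \eqref{eq:Lambda} holds with $K=\{x\}$. By Proposition~\ref{prop:bright} and Lemmas~\ref{lem:dual} and~\ref{lem:tame}, $\pa_\nu w$ is negligible on all of $\pa\Om$. Let $\phi=e^{i\ka z\cdot v/|v|}$, and let $\chi\in C_0^\infty(\Om)$ equal $1$ near $x$. Green's formula gives
\[
\pa_v\phi(x)=\int_\Om wH(\chi\phi)=\int_{\pa\Om}\phi\,\pa_\nu w .
\]
The left-hand side has modulus $\ka|v|$, a contradiction.

(2) Let $d<\ell/4$, and let $y$ be the nearest boundary point. We have $x_2\asymp d$, and the coordinate field $\pa_1$ at $x$ has normal component $O(d)$. Hence $|v|_x\asymp1$, and \eqref{eq:Lambda} holds with $K=[x,y]$. The function $w$ is a moderate Dirichlet solution outside $B_{\ell/2}(y)$. By Proposition~\ref{prop:bright} and Lemma~\ref{lem:dual}, it is negligible near a boundary point at distance $\ell$ from $y$. Apply Lemma~\ref{lem:UC}~(i) along a chain of boundedly many balls of radius $\ell/10$. This shows that $w$ is negligible on the half-annulus $\Om\cap\{\ell\le|z-y|\le2\ell\}$.

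Take $\phi$ from Lemma~\ref{lem:local}, and a standard cutoff $\chi$ which equals $1$ on $B_\ell(y)$ and is supported in $B_{2\ell}(y)$. Then $\pa_v\phi(x)=\int w\,[\Delta,\chi]\phi$ is negligible, again a contradiction.

The claim is proved, uniformly in $x$ and $\xi$. Choose $j_1$ so that $\Phi[\dot u_{j_1}](x)$ is substantial. If $q=2$, obtain $j_2$ by applying the claim with $\xi$ orthogonal to this vector. The determinant in Proposition~\ref{prop:good}~(iii) is then substantial, and that proposition completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:typical}}\label{sec:count}

We use the following form of the inverse function theorem. Let $M\ge1$, and let $\Phi$ have $C^2$ norm at most $M$ on a convex set, with $\|(D\Phi)^{-1}\|\le M$ at its zeros. Then these zeros are $cM^{-2}$-separated. Let another map have $C^2$ norm at most $M$ within distance $M^{-2}$ of the zeros, and let its value and first derivatives at the zeros differ from those of $\Phi$ by at most $c'M^{-3}$. Then it has a non-degenerate zero within distance $cM^{-2}/3$ of each of them. Here $c,c'$ are small absolute constants. By Proposition~\ref{prop:Morse}, this applies to the maps $\Phi[u]$ with moderate $M$.

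\begin{lemma}\label{lem:cell}
There is $\theta>0$ such that, for large $k$, each map $\Phi[u]$ has at most $CL^q$ zeros in any coordinate square or interval of side $\theta\ell$.
\end{lemma}
\begin{proof}
The map $\Phi[u]$ is tame by Lemma~\ref{lem:tame} and \eqref{eq:divide}. Apply \eqref{eq:Taylor} with $A=1$. For small fixed $\theta$ the error is below $c'M^{-3}$. So the Taylor polynomial has at least as many non-degenerate zeros as $\Phi[u]$ has in the given cell. By B\'ezout's theorem, their number is at most $(\lceil L\rceil+1)^q$.
\end{proof}

The constant in Lemma~\ref{lem:cell} depends on the domain. Away from the boundary it can be made universal.

\begin{lemma}\label{lem:square}
For every closed square $Q\subset\Om$ we have
\[
\limsup_{k\to\infty}\frac{\#(\mathcal C(u_k)\cap Q)}{\lambda_k}\le\frac{|Q|}{2\pi}.
\]
\end{lemma}
\begin{proof}
Fix $\eps>0$ and a slightly larger concentric square $Q'\subset\Om$. Put $J=\lfloor\delta\ka\rfloor$, where $\delta>0$ is small. Take a cutoff $\chi$, supported inside $Q'$ and equal to $1$ on a fixed neighborhood of $Q$, with $|\pa^\alpha\chi|\le(CJ)^{|\alpha|}$ for $|\alpha|\le2J$. For $|\xi|\ge(1+\eps)\ka$ let
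\[
T_\xi=\frac{\Delta-2i\xi\cdot\nabla}{|\xi|^2-\ka^2}.
\]
Testing $Hu=0$ against $\psi e^{-i\xi\cdot z}$ gives $\int u\psi e^{-i\xi\cdot z}=\int u\,(T_\xi\psi)e^{-i\xi\cdot z}$ for $\psi\in C_0^\infty(\Om)$. Iterating $J$ times, we obtain
\[
\Bigl|\int\chi u\,e^{-i\xi\cdot z}\Bigr|\le C\Bigl(\frac{C_\eps J}{|\xi|}\Bigr)^J\le C\Bigl(\frac\ka{3|\xi|}\Bigr)^J,
\]
provided $\delta$ is small in terms of $\eps$, $Q$ and $Q'$.

Expand $\chi u$ in a Fourier series on $Q'$, and let $p$ be the sum of the terms with $|\xi|\le(1+\eps)\ka$. Then $\|u-p\|_{C^3}\le e^{-c\ka}$ near $Q$. This error is negligible, because $L=o(\ka)$. By Proposition~\ref{prop:Morse}, the Hessian determinant of $u$ is substantial at the critical points in $Q$. So $p$ has at least $\#(\mathcal C(u)\cap Q)$ non-degenerate critical points inside $Q'$.

The Bernstein--Kushnirenko theorem \cite{Ber} states that two Laurent polynomials in two variables, with exponents in a convex set of area $a$, have at most $2a$ isolated common zeros in $(\mathbb C\setminus\{0\})^2$. The derivatives $\pa_1p$ and $\pa_2p$ are Laurent polynomials in the basic exponentials of $Q'$. Their exponents lie in a disk of area $(1+\eps)^2\ka^2|Q'|/(4\pi)$. Hence
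\[
\#(\mathcal C(u)\cap Q)\le(1+\eps)^2\ka^2|Q'|/(2\pi)
\]
for large $k$. It remains to let $\eps\to0$ and $Q'\to Q$.
\end{proof}

\begin{proof}[Proof of the assertion \textup{(i)}]
Simplicity follows from Lemma~\ref{lem:gap}, and the Morse property from Proposition~\ref{prop:Morse}. The boundary is covered by $O(1/\ell)$ intervals of length $\theta\ell$. By Lemma~\ref{lem:cell}, it carries $O(L/\ell)=O(\ka)=O(\sqrt k)$ critical points.
\end{proof}

\begin{proof}[Proof of the assertion \textup{(ii)}]
Fix $\eps>0$. For large $k$, the strip $\{\dist(\cdot,\pa\Om)<\eps\}$ meets at most $C\eps\ell^{-2}$ cells of the coordinate grids of side $\theta\ell$, with $C$ independent of $\eps$. By Lemma~\ref{lem:cell} and assertion (i), it contains at most $C\eps\ka^2+O(\ka)$ critical points. Cover the rest of $K$ by finitely many closed squares in $\Om$ of total area at most $|K|+\eps$. Lemma~\ref{lem:square} gives
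\[
\limsup_{k\to\infty}\frac{\#(\mathcal C(u_k)\cap K)}{\lambda_k}\le\frac{|K|}{2\pi}+C\eps .
\]
Let $\eps\to0$ and use Weyl's law $\lambda_k\sim4\pi k/|\Om|$.
\end{proof}

\begin{proof}[Proof of the assertion \textup{(iii)}]
Combine assertion (ii) for $K=\overline\Om$ with Lemma~\ref{lem:topology}~(ii).
\end{proof}

\section{Comments and remarks}\label{sec:remarks}

\begin{enumerate}
\item We do not know whether the constant $2$ is optimal, or whether $\mathfrak N(\Om)\le4/\pi$ almost surely. A purely local argument cannot give $4/\pi$. If $\omega_1,\omega_2,\omega_3$ are unit vectors with zero sum, then $\sum_i\cos(\ka\,\omega_i\cdot z)$ has six non-degenerate critical points in a period cell of area $8\pi^2/(\sqrt3\,\ka^2)$. This corresponds to the constant $3\sqrt3/\pi=1.65\ldots$

\item The two theorems concern different regularity classes. The domains of Theorem~\ref{thm:many} are $C^\infty$, and we have not shown that the exceptional set in Theorem~\ref{thm:typical} is nonempty. It remains open whether $\mathfrak N(\Om)$ is finite for \emph{every} domain with analytic boundary.

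\item The assumption $s>1$ gives $L=o(\ka)$, which is what makes the constant in Lemma~\ref{lem:square} universal. The upper bound $s<6/5$ is used only in Lemma~\ref{lem:gap}~(ii) and Proposition~\ref{prop:bright}, and we expect it to be an artifact of the proof.

\item The Neumann and mixed boundary conditions allowed in \cite{ABG} are not treated here. On a Neumann boundary the integrand in \eqref{eq:Had} is no longer a product of two factors, so Lemma~\ref{lem:dual} would need a different proof.
\end{enumerate}

\end{document}
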